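# Mnëv universality for simple order types realized by convex $k$-gons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobbins, Holmsen and Hubard proved a universality theorem for arrangements of convex $k$-gons of prescribed combinatorial type, and asked whether it holds for order types. We prove that it does for every $k\ge 3$. More precisely, the point realization space of any simple order type, multiplied by a Euclidean space, is homeomorphic to the $k$-gon realization space of a simple order type of proportional size. Consequently, realizability of simple order types by $k$-gons is $\exists\mathbb R$-complete for every fixed $k\ge3$.

## 1. Introduction

A *body* is a nonempty compact convex set in the plane, and a *$k$-gon* is a convex polygon with at most $k$ vertices. A *common tangent* of two bodies is a directed line that touches both and has both on its left.

Following [DHH], a family of bodies is *orientable* if every three of them have the combinatorial type (the pattern of common tangents) of three non-collinear points. The orientations of the triples then form a *simple order type*, that is, a uniform acyclic chirotope of rank 3. The family *realizes* this order type. Let $\widetilde{\mathcal R}_k(\chi)$ be the space of realizations of $\chi$ by $k$-gons, with the Hausdorff topology, modulo admissible projective maps.

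### Previous results

* **Points.** Every open primary basic semialgebraic set defined over $\mathbb Z$ is homotopy equivalent to $\widetilde{\mathcal R}_1(\chi)$ for a simple order type $\chi$. Deciding whether $\widetilde{\mathcal R}_1(\chi)\neq\emptyset$ is $\exists\mathbb R$-complete. See Mnëv [M], Shor [S] and [BLSWZ, §8.6].
* **Arbitrary bodies.** The space of realizations of a simple order type by arbitrary bodies, modulo projective maps, is contractible [DHH, Theorem 2.4].
* **Polygons.** For every $k$, every primary semialgebraic set is homotopy equivalent to the $k$-gon realization space of some *combinatorial type* [DHH, Theorem 2.5].

For $k\ge2$, the types in the last result are not order types: the construction locates the vertices by giving pairs of polygons $2k$ common tangents. Section 7 of [DHH] asks: *"Does universality hold for realizations of order types by $k$-gons?"* It announces a weaker result in which all pairs, but not all triples, behave like points.

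Later work treats the number of bends needed to draw pseudolines [EGSU], universality for allowable sequences of points [HM], and $\exists\mathbb R$-hardness for intersection graphs of polylines [HMWW]. To my knowledge, the question of [DHH] has remained open for every $k\ge2$.

### New results

**Theorem 1.** *For every $k\ge3$ there is an integer $N=N(k)$ with the following property. From any simple order type $\chi$ on $m\ge4$ elements one can construct, in polynomial time, a simple order type $\chi'$ on $Nm$ elements for which there is a homeomorphism*
$$\widetilde{\mathcal R}_k(\chi')\;\cong\;\widetilde{\mathcal R}_1(\chi)\times\mathbb R^{(2kN-2)m}.$$

**Corollary 2.** *Fix $k\ge3$.*

1. *Every semialgebraic set is homotopy equivalent to the $k$-gon realization space of a simple order type.*
2. *Deciding whether a simple order type is realizable by $k$-gons is $\exists\mathbb R$-complete.*

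*Proof.* A semialgebraic set has the homotopy type of a finite complex, hence of a compact smooth domain in a Euclidean space. Approximating a defining function in the $C^1$ norm on a large ball gives a homotopy equivalent set $\{F>0,\ |x|^2<c\}$ defined over $\mathbb Z$. Part 1 and the hardness in part 2 now follow from Theorem 1 and the results for points. Membership in $\exists\mathbb R$ holds because being a realization is a conjunction of semialgebraic conditions of bounded size, one for each triple. ∎

The case $k=2$ of segments is not covered. The constant $N(k)$ comes from a compactness argument, and I give no bound for it.

### Method

The main task is to construct one order type whose $k$-gon realization space is a ball and whose realizations all have nearly the same shape. Copies of it then behave like points (§3).

We use a random family of translates of $K$ and $-K$, where $K$ is a $k$-gon without parallel edges. The two shapes have equal widths in all directions, so the family is orientable (§4). They have no outer edge normal in common, and this forces every polygon in every realization to use all $k$ vertices (§5). Sections 6 and 7 confine all realizations to a neighbourhood in which the quadratic parts of the orientation determinants are negligible. The realization space is then star-shaped (§8).

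Several ingredients are adapted from elsewhere. The strategy of exhausting all $k$ vertices and then invoking Mnëv's theorem is from [DHH]. Lemma 6 is an asymptotic form of the local fundamental theorem of projective geometry (compare [Shi]), proved with a classical Möbius net. Related rigidity theorems for point sets appear in [GHJSV, GPa]. Replacing points by flat clusters, and deleting thin triangles from a random set, are standard devices.

## 2. Conventions

Two bodies $A,B$ are *non-crossing* if they have exactly two common tangents, each touching them in disjoint sets. We write $t_{AB}$ for the tangent that meets $A$ first and $t_{BA}$ for the other. Disjoint bodies are non-crossing.

Identify the plane with $\{z=1\}\subset\mathbb R^3$, points with rays, and bodies with cones minus the origin. A directed line is a nonzero functional $f=f_1x+f_2y+f_3z$, up to a positive factor, that is positive on the left of the line. These functionals form a sphere $\mathbb S$.

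The group $G=GL_3^+(\mathbb R)/\mathbb R_{>0}$ acts on rays and on $\mathbb S$. We also call $G$-images of planar realizations realizations. If $\mathcal X_k(\chi)$ is the space of all such realizations by $k$-gons, then $\widetilde{\mathcal R}_k(\chi)=\mathcal X_k(\chi)/G$.

**Lemma 3.** *A triple $(A,B,C)$ of pairwise non-crossing bodies is orientable with positive orientation if and only if $t_{AB}>0$ everywhere on $C$ and $t_{BA}<0$ somewhere on $C$.*

*Proof.* The condition depends only on the combinatorial type, and it holds for three positively oriented points.

Conversely, the condition implies that the three bodies have no common tangent. Their appearances along the boundary of their convex hull give a closed walk in the complete directed graph on $\{A,B,C\}$. This walk uses each arc at most once, and it uses $AB$ but not $BA$. Hence it is $ABCA$. Thus each pair of support functions crosses once above the third function and once below it. This is the type of three points. ∎

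Give $\mathbb S$ minus two poles the coordinates $(\theta,h)\in S^1\times\mathbb R$, representing the affine functional $h-\langle\cdot,\theta\rangle$. For a body $A$, put
$$A^\vee=\{f\in\mathbb S: f\ge0\text{ on }A\}.$$
This set is spherically convex. For planar $A$, it is the region above the graph of the support function $h_A$. If $A$ is a $k$-gon, then $\partial A^\vee$ consists of great-circle arcs and has at most $k$ corners.

We use the following fact [DHH, Theorems 1.2 and 1.3].

**(T)** If $(A_i)$ and $(B_i)$ realize the same simple order type, then an orientation-preserving homeomorphism of $\mathbb S$ maps each $A_i^\vee$ onto $B_i^\vee$.

## 3. Reduction to a single gadget

**Proposition 4.** *Let $k\ge3$. There are a simple order type $\gamma$ on a set $P$ of some size $N$, a set $Y$ of planar $k$-gon realizations of $\gamma$, signs $\kappa(a,b)=-\kappa(b,a)$ for distinct $a,b\in P$, and numbers $M\ge2$, $R\ge1$, $d>0$ with $MRd<1$, such that:*

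* **(G1)** *$Y\cong\mathbb R^{2kN-8}$, and the action map $G\times Y\to\mathcal X_k(\gamma)$ is a homeomorphism.*

*Moreover, every member of $Y$ has the following properties.*

* **(G2)** *It lies in $|x|<R$, and it has a body in $y>2$ and a body in $y<-2$.*
* **(G3)** *If $f=t_{ab}$, then $M\kappa(a,b)f_1>d|f_2|$.*
* **(G4)** *For $s=\pm1$, any vector at which all $t_{ab}$ with $\kappa(a,b)=s$ are positive satisfies $|y|+|z|<s\,d\,x$.*

We prove this in §§4–8. Here we deduce Theorem 1. Put $o=(0,0,1)$ and $T_t(x,y,z)=(t^Mx,ty,z)$.

**Lemma 5.** *Suppose a simple order type $\psi$ is realized by $\mathcal A\in Y$ together with further bodies $B,B',\dots$. Suppose that $\psi(a,b,B)=s_B\kappa(a,b)$ for some signs $s_B$, and that $\psi(B,B',a)$ is independent of $a\in P$. Then:*

1. *$s_Bx>0$ on $B$, and $B$ is disjoint from the bodies of $T_t\mathcal A$ for $0\le t\le1$.*
2. *Replacing $\mathcal A$ by $T_t\mathcal A$, for $0<t\le1$, gives a realization of $\psi$.*
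3. *Replacing $\mathcal A$ by the single point $o$ gives an orientable family in which $(B,B',o)$ has orientation $\psi(B,B',a)$.*

*Proof.* By Lemma 3 and (G4),
$$|y|+|z|<s_B\,d\,x\quad\text{on }B.\tag{1}$$
Since $|x|<Rz$ on $T_t\mathcal A$ and $Rd<1$, part 1 follows.

*Claim.* Suppose $f$ is positive somewhere on each body of $\mathcal A$, and
$$|f_1|\le d\max(|f_2|,|f_3|).\tag{2}$$
If $v=(x,y,1)$ has $|x|<R$ and $f(v)>0$, then $f(T_tv)>0$ for $0\le t\le1$.

Indeed, (G2) gives $f_3>2|f_2|-R|f_1|\ge2|f_2|-\max(|f_2|,|f_3|)$. This forces $f_3>|f_2|$, so $|f_1|\le df_3$. Since $|t^M-t|\le M(1-t)$,
$$f(T_tv)=tf(v)+(1-t)f_3+(t^M-t)f_1x\ \ge\ tf(v)+(1-t)(1-MRd)f_3>0.$$
This proves the claim.

We next check that the new family lies in an open half-space, so that it is a $G$-image of a planar family. If all $s_B$ equal $s$, the functional $z+s\,d\,x$ is positive on it. Otherwise, a functional positive on the original family satisfies (2) by (1), and the claim applies.

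All pairs in the new family are non-crossing, so we can check triples by Lemma 3. The functional $\psi(B,B',a)\,t_{BB'}$ vanishes at a point of $B$, so it satisfies (2). By Lemma 3 it is positive somewhere on each body of $\mathcal A$. The claim therefore gives the required orientations of $(B,B',a)$ and of $(B,B',o)$.

It remains to check the triples $(a,b,B)$. Let $f=t_{ab}$. The new tangent is $f\circ T_t^{-1}$. For $w=(x,y,z)\in B$,
$$t^Mf(T_t^{-1}w)=t^Mf(w)+(1-t^M)f_1x+t^{M-1}(1-t)f_2y.$$
We have $1-t^M\ge Mt^{M-1}(1-t)$. By (G3) and (1), for $t<1$ the sum of the last two terms has sign $s_B\kappa(a,b)=\psi(a,b,B)$. So whenever $f(w)$ has this sign, $f(T_t^{-1}w)$ has it too. ∎

### Proof of Theorem 1

Label an extreme element of $\chi$ by 1 and sort the others around it, so that $\chi(1,j,l)=+$ for $1<j<l$ (see [K]). In every point realization $(o_j)$ and for every $i$, there is then a functional $\xi_i$ with
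$$\operatorname{sgn}\xi_i(o_j)=\operatorname{sgn}(j-i)\quad\text{for all }j.\tag{3}$$
For $i=1$, take a supporting line. For $i>1$, rotate the line $o_1o_i$ slightly about $o_i$.

Define an alternating function $\chi'$ on $[m]\times P$ as follows, where $i,j,l$ are distinct:
$$\begin{aligned}
\chi'((i,a),(i,b),(i,c))&=\gamma(a,b,c),\\
\chi'((i,a),(i,b),(j,c))&=\operatorname{sgn}(j-i)\,\kappa(a,b),\\
\chi'((i,a),(j,b),(l,c))&=\chi(i,j,l).
\end{aligned}$$
By (G1), the $i$th block of a realization is uniquely $g_i\mathcal A_i$ with $g_i\in G$ and $\mathcal A_i\in Y$. Thus $\mathcal X_k(\chi')\subset G^m\times Y^m$.

Let $E\subset G^m$ consist of those $(g_i)$ for which the points $o_i=g_io$ realize $\chi$ and the first rows $\xi_i$ of the matrices $g_i^{-1}$ satisfy (3). The multiplicative group $t>0$ acts on $E\times Y^m$ by $g_i\mapsto g_iT_t$ for all $i$.

**(a) $\mathcal X_k(\chi')$ is an open subset of $E\times Y^m$, preserved by all $t\le1$.**

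Lemma 5 applies to block $i$ in the coordinates given by $g_i^{-1}$. Applying part 2 to each block in turn gives the invariance.

By part 3, we can collapse the blocks to the points $o_i$ in any order. The hypotheses of the lemma persist, because a collapsed block has the same orientations as any of its bodies. Collapsing all blocks shows that the $o_i$ realize $\chi$. Collapsing block $j$ and applying part 1 to block $i$ gives (3).

Openness follows from Lemma 3, since bodies in different blocks are disjoint and all the tangents vary continuously.

**(b) Every orbit in $E\times Y^m$ enters $\mathcal X_k(\chi')$ as $t\to0$.**

Block $i$ converges to $o_i$. So for small $t$ the blocks are disjoint and lie in an open half-space, and triples from three different blocks have the right orientation. Let $f$ be the tangent $t_{ab}$ of $\mathcal A_i$, and let $w\to o_j$. Then
$$t^Mf(T_t^{-1}g_i^{-1}w)\to f_1\,\xi_i(o_j),$$
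which has sign $\kappa(a,b)\operatorname{sgn}(j-i)$. Lemma 3 gives the remaining orientations.

**(c) $\chi'$ is a simple order type.**

The axioms of a simple order type involve at most five elements at a time [K]. Five elements lie in at most five blocks. Add block 1, and further blocks if needed to have at least four. The corresponding restriction of $\chi$ has at most six elements, so it is realizable by points [GPo]. By (b), the corresponding restriction of $\chi'$ is realized by bodies. It therefore satisfies the axioms.

**(d) The homeomorphism.**

If $\chi$ is not realizable, both spaces are empty by (a). Otherwise, pass to the quotient by $G$ by fixing $o_1,\dots,o_4$.

Take each $o_i$ to be a unit vector. Scale $g_i^{-1}$ so that its rows $\xi_i,\eta_i,\zeta_i$ satisfy $\zeta_i(o_i)=1$. Then:

* $\xi_i$ ranges over a nonempty open sector of $o_i^\perp$, whose bounding rays depend continuously on $(o_j)$;
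* $\eta_i$ ranges over an open half-plane of $o_i^\perp$ bounded by $\mathbb R\xi_i$;
* $\zeta_i$ ranges over a translate of $o_i^\perp$.

Use the relative angle and the log-length as coordinates for $\xi_i$, and use the frame $\xi_i,\ o_i\times\xi_i$ for the other two rows. This gives $E/G\cong\widetilde{\mathcal R}_1(\chi)\times\mathbb R^{6m}$.

The action multiplies $\xi_1$ by $t^{-M}$, so $\Sigma=\{|\xi_1|=1\}$ is a global cross-section. Hence $(E/G)\times Y^m\cong\Sigma\times\mathbb R$, with last coordinate $r=\log t$. By (a) and (b), $\widetilde{\mathcal R}_k(\chi')$ is an open subset that meets each line $\{s\}\times\mathbb R$ in a nonempty initial interval.

If its complement $C$ is nonempty, consider the map
$$(s,r)\mapsto\bigl(s,\ r+1/\operatorname{dist}((s,r),C)\bigr),$$
using a product metric. It maps each of these intervals increasingly onto $\mathbb R$. By invariance of domain it is a homeomorphism onto $\Sigma\times\mathbb R$. In either case,
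$$\widetilde{\mathcal R}_k(\chi')\cong(E/G)\times Y^m\cong\widetilde{\mathcal R}_1(\chi)\times\mathbb R^{(2kN-2)m}.\qquad∎$$

## 4. A continuous family of polygons

Fix a convex polygon $K\ni0$ with exactly $k$ vertices, no two parallel edges and no horizontal edge. Let $e_1,\dots,e_k$ be its unit edge directions, and let $\mathbb B$ be the closed unit disk. For $S\subset[k]$, put
$$K_S=(-1)^{|S|}K,\qquad c_S=c_\emptyset+\sum_{j\in S}L^je_j,\qquad D_S=c_S+\mathbb B-K_S,$$
where the last expression is a Minkowski sum. Choose a large number $L$ and a point $c_\emptyset$ so that the sets $c_S+\mathbb B+K-K$ are pairwise disjoint, one of them lies in $y>3$, and another lies in $y<-3$.

Let $D=\bigcup_SD_S$. For $p\in D_S$, define the *standard body*
$$A_p=p+K_S\subset c_S+\mathbb B+K-K.$$
Each $D_S$ is convex with $C^1$ boundary. Hence:

**(D)** All lines through a point of $D_S$, with at most one exception, meet $\operatorname{int}D_S$.

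**Orientability.** Let $\mathcal V$ be the set of vertices of $K$ and of $-K$. The *test functions* are
$$\langle p+a-q-b,\nu\rangle\qquad\text{and}\qquad[p+a,\,q+b,\,r+c].\tag{4}$$
Here $a,b,c\in\mathcal V$, the vector $\nu$ is $(0,1)$ or a unit edge normal of $K$, and the bracket is the orientation determinant. A tuple of points of $D$ is *generic* if no test function vanishes on any pair or triple of its entries.

The standard bodies of a generic tuple form an orientable family. Indeed, two of them are either disjoint or are translates in a direction parallel to no edge, so they are non-crossing. All of them have the same width function $\omega(\theta)=h_K(\theta)+h_K(-\theta)$, so the differences of their support functions are odd. The two tangents of a pair therefore have opposite normals. A third body lies strictly to the left of one of them and sticks out beyond the other, so Lemma 3 applies.

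**The dual regions.** As $p$ ranges over $\operatorname{int}D_S$, the graphs of the functions $h_{A_p}$ sweep out the band
$$U_S=\{(\theta,h):-1<h-\langle c_S,\theta\rangle<1+\omega(\theta)\}.$$
For a vertex $v$ of $K_S$, let $I_S(v)$ be the open arc of directions in which $v$ is the unique extreme point of $K_S$. Let $U_{S,v}$ be the part of $U_S$ over this arc.

Let $\nu$ be an outer edge normal of $K_S$, say $\nu\perp e_j$, and put $S'=S\triangle\{j\}$. Since $c_{S'}-c_S$ is parallel to $e_j$, and $K$ has no parallel edges, we obtain:

**(U1)** $U_S$ and $U_{S'}$ have the same fibre over $\nu$, and $\nu\in I_{S'}(v')$ for a vertex $v'$ of $K_{S'}=-K_S$.

In particular, $U_{S',v'}$ meets both regions $U_{S,v}$ adjacent to that fibre. Consequently:

**(U2)** The intersection graph of the open sets $U_{S,v}$ is connected.

## 5. Coarse rigidity

In this section, convergence of maps means locally uniform convergence. The part of $\mathbb S$ over an arc of directions shorter than $\pi$ is a vertical strip in an affine chart. In this chart, the graphs of $\theta\mapsto\langle p,\theta\rangle$ are the straight segments crossing the strip.

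**Lemma 6.** *Let $\mathcal L$ be a nonempty connected open set of segments crossing an open vertical strip, and let $W$ be their union. Let $\Phi_n$ be orientation-preserving homeomorphisms of $\mathbb S$. Call a segment* $n$-straight *if $\Phi_n$ maps it into a great circle. Suppose every $\ell\in\mathcal L$ is the limit of a sequence of $n$-straight segments $\ell_n$.*

1. *If $\Phi_n\to\mathrm{id}$ on a nonempty open subset of $W$, then $\Phi_n\to\mathrm{id}$ on $W$.*
2. *There are $g_n\in G$ such that $g_n\Phi_n\to\mathrm{id}$ on $W$.*

*Proof.* Consider a triangle in the strip whose sides lie on $n$-straight segments. Its image is a disk bounded by three geodesic arcs. At each corner, the disk occupies one of the four angles formed by two crossing geodesics. So the image is a convex spherical triangle: it is the intersection of the three hemispheres determined by its oriented sides.

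*Part 1.* Let $O$ be the largest open set on which $\Phi_n\to\mathrm{id}$. Let $\mathcal L'\subset\mathcal L$ be the nonempty open set of segments that meet $O$. For $\ell\in\mathcal L'$, the oriented great circle carrying $\Phi_n(\ell_n)$ converges to the one carrying $\ell$.

Every point $w$ of such a segment is interior to arbitrarily small triangles with sides in $\mathcal L'$. By the first paragraph, the images of the approximating triangles converge to these triangles. Hence $\Phi_n(w_n)\to w$ whenever $w_n\to w$. The union of $\mathcal L'$ is therefore contained in $O$.

It follows that a segment of $\mathcal L$ crossing a member of $\mathcal L'$ belongs to $\mathcal L'$. All segments near a given one are crossed by a common member of $\mathcal L$. So $\mathcal L'$ is closed in $\mathcal L$, and $\mathcal L'=\mathcal L$.

*Part 2.* In an auxiliary projective plane, let $\Delta$ be the closed positive quadrant, including its points at infinity. It is a triangle. Let $Q=[0,1]^2$. Let $\mathcal F$ consist of the line at infinity and all lines of slope $0,\infty,\pm1$ that meet $Q$.

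No line of the compact family $\mathcal F$ contains the point $(10,-5)$, and some line through this point misses $\Delta$. Send that line to infinity and the point to the vertical direction. Then scale horizontally by a small $\lambda$ and vertically by $\lambda^2$, and apply a suitable affine map preserving verticals. This places $\Delta$ inside the strip with $\mathcal F\subset\mathcal L$. We keep using the auxiliary coordinates.

Let $\Delta_n$ be the triangle bounded by $n$-straight approximations of the sides of $\Delta$. Choose $g_n\in G$ mapping $\Phi_n(\Delta_n)$ onto $\Delta$, corner to corresponding corner, and mapping $\Phi_n(1,1)$ to $(1,1)$. Put $\Psi_n=(g_n\Phi_n)^{-1}:\Delta\to\Delta_n$. An $n$-straight chord of $\Delta_n$ corresponds to a chord of $\Delta$, so:

(∗) The $\Psi_n$-preimage of either side of an $n$-straight segment is convex.

Call $w\in\Delta$ *good* if $\Psi_n(w)\to w$. The corners of $\Delta$ and the point $(1,1)$ are good.

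Suppose $\ell\in\mathcal F$ contains two distinct good points and a third point $w\in\Delta$. We claim that every accumulation point of $\Psi_n(w)$ lies on $\ell$. Otherwise, along a subsequence, the three images have non-collinear limits. A small perturbation of $\ell$ then strictly separates the limit belonging to the middle point from the other two limits. This contradicts (∗).

So the intersection in $\Delta$ of two distinct lines of $\mathcal F$, each containing two good points, is good. In particular, the corners of $Q$ are good. If an axis-parallel subsquare has good corners, then its centre and the midpoints of its sides are good. Hence all dyadic points of $Q$ are good.

Now apply (∗) to lines just outside the four sides of a dyadic square. It shows that the image of the square lies in a vanishing neighbourhood of the square. Thus $\Psi_n\to\mathrm{id}$ uniformly on $Q$. By a winding number argument, $\Psi_n(Q)$ eventually contains each compact subset of $\operatorname{int}Q$. So $g_n\Phi_n\to\mathrm{id}$ on $\operatorname{int}Q$, and part 1 finishes the proof. ∎

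**Proposition 7.** *Let $P_n\subset D$ be finite generic sets converging to $D$ in the Hausdorff metric. Let $(A_p^n)_{p\in P_n}$ be any $k$-gon realization of the order type of $(A_p)_{p\in P_n}$. After passing to a subsequence and applying elements of $G$, every $A_p^n$ is planar and has exactly $k$ vertices, which are within $o(1)$ of those of $A_p$, uniformly in $p$.*

*Proof.* By (T), choose homeomorphisms $\Phi_n$ with $\Phi_n(A_p^\vee)=(A_p^n)^\vee$. The *marks* of $p\in P_n$ are the $\theta$-coordinates of the preimages of the corners of $\partial(A_p^n)^\vee$. There are at most $k$ of them. An arc of $\partial A_p^\vee$ without marks is mapped into a great circle.

For each union $J$ of $k$ closed arcs of directions with rational endpoints, consider the points of $P_n$ whose marks all lie in $J$. By a diagonal argument, we may assume that for every $J$ these sets converge to a closed, possibly empty, set $D^J$.

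**Step 1. If $D^J\cap D_S$ has an interior point, then $J$ contains all $k$ outer edge normals of $K_S$.**

Suppose $V\subset D^J\cap D_S$ is an open disk and an outer edge normal $\nu$ of $K_S$ is not in $J$. Put
$$\Theta(\theta,h)=(\theta,\ h-h_{K_S}(\theta)).$$
This homeomorphism maps $\partial A_p^\vee$ to a great circle for every $p\in V$. Apply Lemma 6 to $\Phi_n\Theta^{-1}$ over a short arc around $\nu$ disjoint from $J$. We obtain $g_n\in G$ such that $g_n\Phi_n\to\Theta$ near some point $w\in U_S$ over $\nu$.

By (U1), $w\in\partial A_r^\vee$ for some $r\in D_{S'}$. The set $\Theta(A_r^\vee)$ is the region above the graph of
$$\langle r,\theta\rangle+h_{-K_S}(\theta)-h_{K_S}(\theta).$$
Near $\nu$, the function $h_{-K_S}$ is linear, while $h_{K_S}$ has a corner. So $\Theta(A_r^\vee)$ has a reflex corner at $\Theta w$.

Hence, near $w$, there are three interior points $w_1,w_2,w_3$ of $A_r^\vee$ and an exterior point $w_0$ such that $\Theta w_0$ is interior to the triangle spanned by $\Theta w_1,\Theta w_2,\Theta w_3$. Take $r_n\in P_n$ with $r_n\to r$. For large $n$, these four points contradict the convexity of $g_n\Phi_n(A_{r_n}^\vee)$.

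**Step 2. After normalization, $\Phi_n\to\mathrm{id}$ on every $U_{S,v}$.**

For small $\eta>0$, finitely many sets $D^J$, with all arcs of $J$ shorter than $\eta$, cover $D_S$. Those having an interior point in $D_S$ already cover it, because the others are nowhere dense in it. By Step 1, each of the $k$ arcs of such a $J$ contains an outer edge normal of $K_S$.

Thus every $p\in D_S$ is a limit of points whose marks all lie within $\eta$ of these normals. Lemma 6 therefore applies over each relatively compact open subarc of $I_S(v)$, with $\mathcal L$ given by all $p\in\operatorname{int}D_S$. Use part 2 of the lemma once to normalize. Part 1 and (U2) then spread the convergence to every $U_{S,v}$.

**Step 3. The vertices converge.**

Let $p_n\in P_n$ converge, along any subsequence, to $p\in D_S$. Let $v$ be a vertex of $K_S$. By (D), there is a point $w\in\partial A_p^\vee\cap U_{S,v}$. Choose $w_n\in\partial A_{p_n}^\vee$ converging to $w$.

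The functional $\Phi_n(w_n)$ vanishes at some vertex $a_n$ of $A_{p_n}^n$. By Step 2, any accumulation ray $a$ of $(a_n)$ satisfies $w(a)=0$. It also satisfies $f(a)\ge0$ for all $f$ near $w$ with $f(p+v)>0$. Hence $a=p+v$.

This gives $k$ sequences of vertices with distinct limits, and there are no other vertices. Uniformity follows from the compactness of $D$. ∎

## 6. Choosing the finite set

Put
$$\delta=n^{-1.2},\qquad\tau=n^{-1.1},\qquad\sigma=n^{-2.2},$$
so that $\delta=o(\tau)$ and $\delta^2=o(\sigma)$. A *conflict* is a pair on which a test function of the first kind in (4) has absolute value less than $\tau$, or a triple on which one of the second kind has absolute value less than $\sigma$.

**Lemma 8.** *There are finite sets $P_n\subset D$, defined for large $n$, with the following properties.*

* **(S1)** *$P_n$ contains no conflict.*
* **(S2)** *$P_n$ meets every axis-parallel rectangle in $D$ of width $n^{-0.1}$ and height $n^{-0.8}$.*
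* **(S3)** *Let $(q,r,r')$ be a generic triple in $\operatorname{int}D$, and let $a,b,b'\in\mathcal V$. Let $w$ be a third point on the line through $q+a$ and $r+b$. Let $w'$ be a third point on the line through $q+a$ and $r'+b'$. For any sequences $w_n\to w$ and $w'_n\to w'$, there are $q_n,r_n,r'_n\in P_n$ converging to $q,r,r'$ such that, for large $n$, the two corresponding lines pass within $\delta$ of $w_n$ and $w'_n$, respectively.*

*Proof.* Start with $n$ independent uniform points of $D$.

**Each point lies in boundedly many conflicts.** A fixed point forms a conflict with one random point with probability $O(\tau)$. It forms a conflict with two random points with probability $O(\sigma)$, because reciprocal distance is locally integrable in the plane. So the probability that it lies in 30 conflicts that are otherwise pairwise disjoint is
$$O\bigl((n\tau+n^2\sigma)^{30}\bigr)=O(n^{-3}).$$

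With probability $1-o(1)$, all distinct sample points $p,q$ satisfy $|p+a-q-b|\ge n^{-1.1}$ for all $a,b\in\mathcal V$. Such a pair forms a conflict with a third random point with probability $O(n^{-1.1})$. It therefore lies in 30 conflicting triples with probability $O(n^{-3})$.

By union bounds, with probability $1-o(1)$ none of these bad events occurs. Given a point, take a maximal family of otherwise disjoint conflicts through it. Every conflict through the point contains one of the fewer than 60 other members of this family. So each point lies in $O(1)$ conflicts.

**Thinning.** Toss a fair coin for each point. Retain a point if it shows heads and lies in no conflict consisting entirely of heads. The retained set satisfies (S1).

Let $F$ be a set of at most three points containing no conflict. It is retained if its points show heads and all other points sharing a conflict with them show tails. This event involves $O(1)$ coins. Among pairwise disjoint such sets, a fixed positive fraction can be chosen to involve disjoint sets of coins. Therefore:

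(∗∗) Out of $\Omega(n^{0.1})$ disjoint conflict-free sets of size at most three, at least one is retained, with probability $1-\exp(-\Omega(n^{0.1}))$.

**Property (S2).** It suffices to hit a polynomial number of rectangles of half the width and height. By Chernoff's bound, with probability $1-o(1)$ each of them contains $\Omega(n^{0.1})$ sample points. Now apply (∗∗).

**Property (S3).** A *scheme* consists of $a,b,b'\in\mathcal V$ and closed rational disks $B_1,B_2,B_3\subset\operatorname{int}D$ and $Z,Z'\subset\mathbb R^2$ such that:

* every triple in $B_1\times B_2\times B_3$ is generic;
* $Z$ is disjoint from $B_1+a$ and $B_2+b$, and every line meeting $Z$ and $B_1+a$ meets the interior of $B_2+b$;
* the same holds with $Z'$ and $B_3+b'$ in place of $Z$ and $B_2+b$.

Fix a scheme and points $w\in Z$, $w'\in Z'$. A *witness* is a triple $(q,r,r')\in B_1\times B_2\times B_3$ whose two lines pass within $\delta/2$ of $w$ and $w'$. For large $n$, a witness contains no conflict.

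Given $q\in B_1$, each of $r,r'$ must lie in a region of area $\Theta(\delta)$. Given $r$ or $r'$, the point $q$ must lie in a region of area $O(\delta)$. So a random triple is a witness with probability $\Theta(\delta^2)$. The conditional probability is $O(\delta^2)$ given one entry, and $O(\delta)$ given two entries.

Take three groups of $n_1=\lfloor n^{0.9}\rfloor$ sample points. Let $X$ count the witnesses whose $i$th entry comes from the $i$th group. Classifying pairs of triples by their shared entries gives
$$\frac{\operatorname{Var}X}{(\mathbb EX)^2}=O\Bigl(\frac1{n_1}+\frac1{n_1^2\delta}+\frac1{n_1^3\delta^2}\Bigr)=o(1).$$
Thus $X>0$ with probability at least $1/2$.

The sample splits into $\Omega(n^{0.1})$ independent triples of groups. By Chernoff's bound, it contains $\Omega(n^{0.1})$ disjoint witnesses with probability $1-\exp(-\Omega(n^{0.1}))$. Apply (∗∗) and take a union bound over $\delta/2$-nets of $Z$ and $Z'$. With probability $1-o(1)$, every $(w,w')\in Z\times Z'$ has a retained triple in $B_1\times B_2\times B_3$ whose lines pass within $\delta$ of $w$ and $w'$.

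There are countably many schemes. By a diagonal choice of $P_n$, this conclusion holds for each scheme for all large $n$. Finally, the five points in (S3) are interior to the disks of schemes with arbitrarily small disks: choose $B_2,B_3$ first and the other three disks much smaller. This proves (S3). ∎

## 7. Fine rigidity

Fix the sets $P_n$ of Lemma 8, and let $\gamma_n$ be the order type of $(A_p)_{p\in P_n}$. By (S2), $P_n\to D$. Proposition 7 applies to every sequence of realizations. So, for large $n$, *every* $k$-gon realization of $\gamma_n$ has a $G$-image that is $o(1)$-close to the standard one.

This labels the vertices of the realization by pairs $(p,v)$. The labelling does not depend on the chosen close image. Indeed, by (D) and compactness, for each label $(p,v)$ with $p\in D_S$ there is $q\in P_n\cap D_S$, at distance bounded below from $p$, such that a common tangent of $A_p,A_q$ has its normal in a fixed compact subarc of $I_S(v)$. The vertex $(p,v)$ is the point where the corresponding tangent touches body $p$.

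Choose four labels whose standard positions converge to four points in general position. Let $Y_n$ be the set of realizations in which these four vertices have their standard positions. Every orbit meets $Y_n$ exactly once, and the normalizing map depends continuously on the realization. Hence
$$G\times Y_n\cong\mathcal X_k(\gamma_n).\tag{5}$$
By Proposition 7, the displacements of the vertices from their standard positions are $o(1)$, uniformly over $Y_n$.

**Proposition 9.** *These displacements are $O(\delta)$, uniformly over $Y_n$.*

*Proof.* Suppose not. Along a subsequence, there are members of $Y_n$ whose maximal displacement $\varepsilon$ satisfies $\varepsilon\to0$ and $\varepsilon/\delta\to\infty$. Write their vertices as
$$p+v+\varepsilon u_n(p,v),\qquad\max|u_n|=1.$$
We may assume that, for each $(S,v)$, the sets $\{(p+v,u_n(p,v)):p\in P_n\cap D_S\}$ converge to a compact set $H_{S,v}\subset(D_S+v)\times\mathbb B$. This set projects onto $D_S+v$.

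**A basic inequality.** Consider standard vertices $w_n^0,w_n^1,w_n^2$ of three different bodies. Suppose they converge to distinct points with $w^0=(1-\lambda)w^1+\lambda w^2$, and that their vectors $u_n$ converge to $u^0,u^1,u^2$. Suppose that the limiting line has a unit normal $\theta$ lying in the open arcs $I_S(v)$ of all three vertices.

For large $n$, in both the standard and the displaced realization, the line through the last two vertices is a common tangent of their bodies. The first vertex is the extreme point of its body in the normal direction of that line. By Lemma 3, it lies on the same side of the line in both realizations.

If $w_n^0$ is at distance $O(\delta)$ from the line $w_n^1w_n^2$, then its signed distance after displacement is
$$\varepsilon\,\langle u^0-(1-\lambda)u^1-\lambda u^2,\theta\rangle+o(\varepsilon).$$
So if, in addition, $w_n^0$ lies on the side to which $\theta$ points, then
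$$\langle u^0-(1-\lambda)u^1-\lambda u^2,\theta\rangle\ge0.\tag{6}$$
If it lies on the other side, the reverse inequality holds. We can prescribe the side by applying (S3) to the points $w_n^0\pm2\delta\theta$.

**Step 1. $H_{S,v}$ is the graph of a continuous function.**

Let $(p+v,u_1)$ and $(p+v,u_2)$ belong to $H_{S,v}$. By (D), we can choose a generic pair $q,r\in\operatorname{int}D_S$ such that
$$p=(1+\rho)q-\rho r,$$
where $\rho>0$ is small and the line $qr$ has a normal $\theta\in I_S(v)$. Choose $r'$ near $r$ so that $(q,r,r')$ is generic. Choose $p'=(1+\rho')q-\rho'r'\in D_S$ near $p$. Let $\theta'$ be the corresponding normal of the line $qr'$, and pick any $(p'+v,u')\in H_{S,v}$.

Take sequences $p_n,p'_n$ giving the limits $u_1,u'$. Apply (S3) with $a=b=b'=v$ to the points $p_n+v+2\delta\theta$ and $p'_n+v-2\delta\theta'$. Pass to a subsequence on which the vectors $u_n$ at $q_n,r_n,r'_n$ converge, and let $u_q$ be the limit at $q_n$. By (6) and its reverse,
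$$\langle u_1-u_q,\theta\rangle\le2\rho,\qquad\langle u'-u_q,\theta'\rangle\ge-2\rho'.$$
Therefore
$$\langle u_1-u',\theta\rangle\le2\rho+2\rho'+2|\theta-\theta'|.$$
Using $u_2$ and the opposite sides gives the same upper bound for $\langle u'-u_2,\theta\rangle$. Add the two bounds, and let $r'\to r$ and $p'\to p$. This gives $\langle u_1-u_2,\theta\rangle\le8\rho$.

Generic pairs are dense among the possible pairs $(q,r)$, since $q-r$ can be perturbed freely. Letting $\rho\to0$, we get $\langle u_1-u_2,\theta\rangle\le0$ for all $\theta\in I_S(v)$. By symmetry, equality holds, so $u_1=u_2$. A function with compact graph is continuous.

We now have a continuous vector field $u$ on each $D_S+v$. At least one of these fields attains norm 1.

**Step 2. Normal components are affine.**

Take a line with normal $\theta$, and intersect it with all the sets $\operatorname{int}D_S+v$ for which $\theta\in I_S(v)$. These sets are disjoint. We claim that, on this intersection, $\langle u,\theta\rangle$ is the restriction of one affine function on the line.

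Indeed, take three points of the intersection. If the second and third come from a generic pair $(q,r)$, apply (S3) once for each side, choosing any admissible second line. This gives equality in (6). The general case follows by continuity.

**Step 3. The fields vanish.**

Call a vector field *projective* if it has the form
$$w\mapsto b+\Lambda w+\langle c,w\rangle w$$
with $\Lambda$ linear. These are the infinitesimal projective transformations. Their normal components are affine along every line.

We first show that $u=(\alpha,\beta)$ is projective on each $D_S+v$. Projective fields form a finite-dimensional space, so by mollifying on smaller convex domains we may assume that $u$ is smooth. By Step 2, the cubic form $e\mapsto\langle\partial_e^2u,e^\perp\rangle$ vanishes for an open set of vectors $e$. It therefore vanishes identically, which means
$$\beta_{xx}=\alpha_{yy}=0,\qquad\alpha_{xx}=2\beta_{xy},\qquad\beta_{yy}=2\alpha_{xy}.$$
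These equations force all third derivatives to vanish. For example, $\alpha_{xxx}=2\beta_{xxy}=0$ and $\alpha_{xxy}=2\beta_{xyy}=4\alpha_{xxy}$. They then say that the quadratic part of $u$ has the form $\langle c,w\rangle w$.

Suppose $U_{S,v}$ meets $U_{S',v'}$. By Step 2, the two corresponding projective fields have equal normal components along an open set of lines. Hence they agree on an open set of points, and so they are equal. By (U2), all our fields are restrictions of one projective field.

By the normalization, this field vanishes at four points in general position. It is therefore zero, which contradicts the fact that it attains norm 1. ∎

## 8. Proof of Proposition 4

We take $P=P_n$, $\gamma=\gamma_n$ and $Y=Y_n$, for $n$ sufficiently large.

**(G1).** Let $\mathcal U$ be the set of vertex placements in which the four normalized vertices are fixed and all displacements are less than $C\delta$. It is a convex open subset of $\mathbb R^{2kN-8}$, and each placement describes a family of convex $k$-gons. By Proposition 9, we can choose the constant $C$ so that $Y\subset\mathcal U$.

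By (S1) and $\delta=o(\tau)$, nowhere on $\mathcal U$ is a line through vertices of two different bodies parallel to an edge of any body. So, in either normal direction of such a line, every body has a unique extreme vertex, and its label is constant on $\mathcal U$. In particular, all pairs are non-crossing throughout $\mathcal U$, and each tangent $t_{pq}$ is always spanned by the same two labelled vertices.

By Lemma 3, $Y$ is therefore the subset of $\mathcal U$ on which a fixed list of determinants have their standard signs. Each determinant involves vertices of three different bodies. In particular, $Y$ is open.

Move linearly from the standard realization ($t=0$) to a member of $Y$ ($t=1$). Each determinant on the list, multiplied by its standard sign, has the form
$$F(t)=(1-t)F(0)+tF(1)-t(1-t)F_2.$$
Here $F(0)\ge\sigma$ by (S1), $F(1)>0$, and $F_2=O(\delta^2)=o(\sigma)$. Hence $F>0$ on $[0,1]$.

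Thus $Y$ is open and star-shaped, so it is homeomorphic to $\mathbb R^{2kN-8}$. Together with (5), this proves (G1).

**(G2).** This follows from the placement of the sets $D_S$, with $R$ independent of $n$.

**(G3).** Put $M=n^{0.5}$ and $d=n^{-0.7}$. Then $MRd<1$ for large $n$.

By (S1) with $\nu=(0,1)$, the two vertices spanning a tangent $f=t_{pq}$ differ in height by at least $\tau/2$ throughout $\mathcal U$. Hence $f_1$ has constant sign, which we call $\kappa(p,q)$, and
$$|f_1|\ge\frac{\tau}{4R}|f_2|.$$
Since $M\tau/d\to\infty$, (G3) follows. In the standard realization, $t_{pq}$ and $t_{qp}$ have opposite normals, so $\kappa(p,q)=-\kappa(q,p)$.

**(G4).** Consider the set $D_S$ whose bodies lie in $y>3$ and the one whose bodies lie in $y<-3$. By (S2), each contains two points of $P$ at horizontal distance at least $1/2$ that span a line of positive slope $\Theta(n^{-0.8})$. Each also contains such a pair with negative slope. Displacements of size $O(\delta)$ preserve the signs and the order of magnitude of the corresponding tangent slopes.

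Take the upper tangents of the pairs with positive slope and the lower tangents of the pairs with negative slope. These four functionals have the forms
$$\mu x+hz-y\qquad\text{and}\qquad\mu x-hz+y,$$
each with its own $\mu\in(0,d]$. Each form occurs once with $h>1$ and once with $h<-1$. All four have $\kappa=+1$.

If all four are positive at $(x,y,z)$, then the one matching the signs of $y$ and $z$ gives $|y|+|z|<\mu x$. Hence $x>0$ and $|y|+|z|<d\,x$. The case $s=-1$ follows in the same way from the other tangents of the same four pairs.

This proves Proposition 4, and with it Theorem 1. ∎
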